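\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\VN}{V\~{u} Ng\d{o}c}

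\title{The homeomorphism type of the moduli space of semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palmer defined a metric on the moduli space of simple semitoric systems and constructed its completion. We determine both spaces up to homeomorphism, and do the same for the larger space of semitoric systems whose focus-focus fibers are pinched once. We also show that the space of Delzant polytopes of any dimension $n\geq2$ is homeomorphic to the space of finitely supported sequences. In particular it is contractible, which answers a question of Pelayo-Santos.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Delzant's theorem identifies compact toric integrable systems with certain polytopes, and Pelayo-Pires-Ratiu-Sabatini~\cite{PPRS} used this to make their moduli space a metric space. Palmer~\cite{Pa} did the same for simple semitoric systems, starting from the classification of Pelayo-\VN~\cite{PV1,PV2}.

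A \emph{semitoric system} is an integrable system $F=(J,H)\colon M\to\R^2$ on a connected symplectic $4$-manifold such that:
\begin{enumerate}
\item $J$ is proper and generates an effective circle action;
\item all singularities of $F$ are non-degenerate and have no hyperbolic blocks.
\end{enumerate}
An \emph{isomorphism} is a symplectomorphism which pulls $(J',H')$ back to $(J,f(J,H))$, where $f$ is smooth and $\partial f/\partial H>0$. The number $m$ of focus-focus points is finite. The system is \emph{simple} if no fiber of $J$ contains two of them. We call it \emph{once-pinched} if it satisfies the weaker condition that no fiber of $F$ contains two of them. Let $\cT\subset\cT^\circ$ be the sets of isomorphism classes of simple and of once-pinched systems. The manifold $M$ need not be compact.

Pelayo-\VN~\cite[Problem 2.43]{PV3} asked for a description of the topology of $\cT$. The main theorem of~\cite{Pa} gives a family of incomplete metrics on $\cT$, shows that they all induce one topology, and describes the points of the completion. Kane-Palmer-Pelayo~\cite{KPP} then proved that two systems with the same $m$ and the same twisting index class can be joined by a path. In the toric case Pelayo-Santos~\cite{PS} proved that the space $\Del(n)$ of Delzant polytopes in $\R^n$ is path-connected, that it is simply connected for $n=2$, and that it is weakly contractible in a strictly finer CW topology. They left open whether it is simply connected in the metric topology for $n\geq 3$. To our knowledge the fundamental groups of the components of $\cT$ have not been computed either.

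In this paper we identify all of these spaces up to homeomorphism. A component of $\cT$ with $m\geq1$ focus-focus points is homeomorphic to $\TT^m\times\ell^2\times W$, where $\TT^m$ is the $m$-torus and $W$ is one explicit contractible space. The corresponding component of the completion is homeomorphic to $\TT^r\times\ell^2$, where $r$ is the number of distinct twisting indices. We also treat $m=0$ and the space $\cT^\circ$. This is Theorem~\ref{thm_main}. Theorem~\ref{thm_toric} identifies $\Del(n)$. The only semitoric systems left out are those with a multi-pinched fiber, and Theorem~\ref{thm_multi} gives the reason: a sequence which degenerates smoothly to such a system has no limit point in the completion. The three theorems are stated in Section~\ref{sec_main}, once the metric has been recalled.

\subsection{Notation index}
\begin{center}
\begin{tabular}{ll}
$\cK$;\ $I=(\alpha,\beta)$, $f_\pm$, $\rho$ & Convex sets of finite height and their data, Section~\ref{sec_poly}\\
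$(A,\la)$, $A^\la$ & A marked set and its straightening, Definition~\ref{def_marked}\\
$\cS$ & The space of Taylor series invariants, Section~\ref{sec_class}\\
$Q$, $\sigma$, $\Omega$, $W$, $\Cone$ & Model spaces, Section~\ref{sec_inf}\\
$\cT_{m,\vec k}\subset\cT_{m,[\vec k]}\subset\cT^\circ_{m,[\vec k]}$ & Systems with given twisting indices, Section~\ref{sec_metric}\\
$G$, $P_{\vec k}$ & The symmetry group and a configuration space, Section~\ref{sec_metric}\\
$X\subset N$ & Delzant data inside convex data, Section~\ref{sec_coord}\\
$\widehat\cT$ & The completion of $\cT_{m,[\vec k]}$, Section~\ref{sec_points}
\end{tabular}
\end{center}

\section{Background: The classification and the model spaces}

\subsection{The polygon invariant}\label{sec_poly}
Let $\cK$ be the set of closed convex subsets of $\R^2$ with nonempty interior and bounded vertical sections. For $A\in\cK$ let $I=(\alpha,\beta)$ be the interior of its projection to the $x$-axis. Over $I$ the set $A$ lies between the graphs of a convex function $f_-$ and a concave function $f_+$, its \emph{bottom} and \emph{top}. Both extend continuously to the finite endpoints of $I$. We write $\rho=\rho_A=f_+-f_-$.

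We call $A$ a \emph{polygon} if its boundary is piecewise linear with finitely many vertices in each compact set, and \emph{rational} if its edges have rational directions. A vertex is \emph{Delzant} if the primitive vectors along its two edges form a basis of $\Z^2$. For $\la\in(-\infty,+\infty]^m$ put $\La_\la(x)=\sum_j(x-\la_j)_+$.

\begin{definition}\label{def_marked}
A \emph{marked set} is a pair $(A,\la)\in\cK\times(-\infty,+\infty]^m$ such that $\alpha\leq\la_j\leq\beta$ for all $j$ and $f_++\La_\la$ is concave on $I$. Its \emph{straightening} $A^\la\in\cK$ has bottom $f_-$ and top $f_++\La_\la$. The marked set is \emph{interior} if every $\la_j$ lies in $I$. An interior marked set is \emph{Delzant} if $A$ is a rational polygon and:
\begin{enumerate}
\item over each $\la_j$ the top of $A^\la$ is straight or has a Delzant vertex;
\item every vertex of $A$ other than the points $(\la_j,f_+(\la_j))$ is Delzant.
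\end{enumerate}
\end{definition}

Delzant marked sets are the semitoric polygons with all cuts pointing up. The two cases in (1) are the fake and the hidden corners.

\subsection{The classification theorem}\label{sec_class}
Let $\cS$ be the set of real formal series $\sum s_{i,j}X^iY^j$ with $s_{0,0}=0$ and $s_{0,1}\in[0,2\pi)$. A \emph{list of ingredients} is a Delzant marked set $(A,\la)$ together with, for $j=1,\dots,m$, a \emph{height} $h_j\in(0,\rho(\la_j))$, a \emph{twisting index} $k_j\in\Z$ and a series $S_j\in\cS$, such that the pairs $(\la_j,h_j)$ are distinct. Let $T(x,y)=(x,x+y)$. Two lists are \emph{equivalent} if they are related by renumbering, by vertical translation of $A$, and by powers of $(A,(k_j))\mapsto(TA,(k_j+1))$.

\begin{theorem}[Pelayo-\VN~\cite{PV1,PV2}, Palmer-Pelayo-Tang~\cite{PPT}]
The symplectic invariants give a bijection from $\cT^\circ$ to the set of equivalence classes of lists of ingredients. Simple systems correspond to lists with distinct $\la_j$, and compact systems to lists with compact $A$.
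\end{theorem}

In~\cite{PPT} the pair $(k_j,S_j)$ is stored as a single series, in which the coefficient of the periodic variable ranges over $\R$. We split it as in~\cite{Pa}; see also~\cite{AHP}.

\subsection{Infinite-dimensional topology}\label{sec_inf}
All spaces below are separable and metrizable, and maps are continuous. We realize the Hilbert cube as the space of matrices $Q=[-\infty,\infty]^{\N\times\N}$. Let $\sigma\subset Q$ be the real matrices with finitely many nonzero entries, and let $\Omega\subset Q$ be the real matrices with finitely many nonzero entries in each row. Thus $\sigma$ is the space of finitely supported sequences and $\Omega\cong\sigma^\N$. Put
\[
W=\big((0,1)\times\sigma\big)\cup\big(\{0,1\}\times\Omega\big)\subset[0,1]\times Q .
\]
For a space $Z$ let $\Cone(Z)=(Z\times(0,1))\cup\{*\}$, where the sets $(Z\times(0,\ep))\cup\{*\}$ form a neighborhood basis at $*$.

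A subset $X\subset Y$ is \emph{homotopy dense} if some homotopy $H_s\colon Y\to Y$ has $H_0=\mathrm{id}$ and $H_s(Y)\subset X$ for $s>0$. This relation is transitive. A closed subset of an absolute neighborhood retract (ANR) is a \emph{Z-set} if its complement is homotopy dense. A \emph{Z-embedding} is an embedding onto a Z-set.

Any homotopy $H\colon V\times[0,1]\to Y$ can be \emph{slowed down}: given a map $\ep\colon V\to(0,\infty)$, a partition of unity gives a map $s\colon V\to(0,1]$ with $d(H(v,t),H(v,0))<\ep(v)$ for $t\leq s(v)$. In particular, if $X$ is homotopy dense in an open set $O\subset Y$, then $X\cup(Y\setminus O)$ is homotopy dense in $Y$.

Let $K$ be compact and $C\subset K$. A subset $X$ of a $Q$-manifold $N$ is \emph{strongly $(K,C)$-universal} if the following holds. Whenever $K_0\subset K$ is closed and $f\colon K\to N$ restricts to a Z-embedding of $K_0$ with $K_0\cap f^{-1}(X)=K_0\cap C$, the map $f$ is a uniform limit of Z-embeddings $g$ with $g=f$ on $K_0$ and $g^{-1}(X)=C$. We use two classes of pairs:
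\[
\mathfrak F=\{(K,K)\mid K\text{ compact, }\dim K<\infty\},\qquad
\mathfrak B=\{(K,C)\mid K\text{ compact, }C\text{ an }F_{\sigma\delta}\text{ subset}\}.
\]
The set $X$ is an \emph{absorber} for one of these classes if it is strongly universal for every pair in the class and is covered by countably many compact Z-sets $Z_i$ with $(Z_i,Z_i\cap X)$ in the class.

We use the following known results.
\begin{enumerate}
\item[(F1)] If $X$ is homotopy dense in $Y$, then the inclusion is a homotopy equivalence, and $X$ is an ANR if and only if $Y$ is~\cite[Section 6.6]{Sa}. For example, $W$ is a contractible ANR.
\item[(F2)] We have $\ell^2\cong\R^\N$~\cite{An}. The product of a completely metrizable ANR with $\ell^2$ is an $\ell^2$-manifold~\cite{To}. Homotopy equivalent $\ell^2$-manifolds are homeomorphic~\cite{He}.
\item[(F3)] An infinite-dimensional compact convex subset of a Fr\'echet space is homeomorphic to $Q$, and $\Cone(Q)\cong Q\times[0,1)$. Let $N$ be a $Q$-manifold. Points, and closed sets covered by countably many Z-sets, are Z-sets in $N$. A map from a compactum to $N$ which is a Z-embedding on a closed subset can be approximated, relative to that subset, by Z-embeddings. For each open cover $\mathcal U$ of $N$ there is an open cover $\mathcal U'$ such that any homeomorphism between Z-sets which is $\mathcal U'$-close to the inclusion extends to a homeomorphism of $N$ which is $\mathcal U$-close to the identity. See~\cite{BP,Ch}.
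\item[(F4)] Let $X,X'$ be absorbers for the same class in a $Q$-manifold $N$, and let $\mathcal U$ be an open cover of $N$. Then some homeomorphism of $N$ which is $\mathcal U$-close to the identity maps $X$ onto $X'$. If $L$ is a finite-dimensional manifold, possibly with boundary, then $L\times\sigma$ is an $\mathfrak F$-absorber and $L\times\Omega$ is a $\mathfrak B$-absorber in $L\times Q$. See~\cite{Ch2,BGM} and~\cite[Section 1.7]{BRZ}.
\item[(F5)] The symmetric powers $\mathrm{SP}^n(Z)$ of an ANR are ANRs~\cite{Ng,Ant}, and $\mathrm{SP}^n(S^1)$ is homotopy equivalent to $S^1$ for $n\geq1$~\cite{Mo}.
\end{enumerate}

\section{The metric and statement of main theorem}\label{sec_main}

\subsection{Definition of the metric}\label{sec_metric}
The metric of~\cite{Pa} depends on two choices. The first is an \emph{admissible measure} $\mathrm d\nu=\varpi(x)\,\mathrm dx\,\mathrm dy$, where $\varpi$ is positive, $\varpi$ and $1/\varpi$ are locally bounded, and $\int(1+|x|)\varpi\,\mathrm dx<\infty$. The second is a \emph{linear summable sequence}, that is, numbers $b_n>0$ with $\sum nb_n<\infty$. On $\cS$ put
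\[
d_\cS(S,S')=\sum_{i,j}\min\{|s_{i,j}-s'_{i,j}|,\,b_{i+j}\},
\]
where for $(i,j)=(0,1)$ the distance is taken in $\R/2\pi\Z$. This metric is complete and induces coefficientwise convergence~\cite{Pa}, so $\cS\cong S^1\times\R^\N$.

For $\vec u\in\{0,1\}^m$ let $t^\la_{\vec u}(x,y)=(x,y+\sum_ju_j(x-\la_j)_+)$. These maps preserve $\nu$. Writing $\ominus$ for the symmetric difference, set
\begin{align*}
d_{\mathrm P}\big((A,\la),(A',\la')\big)&=\sum_{\vec u\in\{0,1\}^m}\nu\big(t^\la_{\vec u}A\ominus t^{\la'}_{\vec u}A'\big),\\
d\big((A,\la,h,S),(A',\la',h',S')\big)&=d_{\mathrm P}\big((A,\la),(A',\la')\big)+\sum_{j=1}^m\big(|h_j-h_j'|+d_\cS(S_j,S_j')\big).
\end{align*}

Fix $m\geq1$ and $\vec k\in\Z^m$. Let $\cT^\circ_{m,[\vec k]}$ consist of the once-pinched systems which have a list of ingredients with twisting indices $\vec k$, and let $\cT_{m,[\vec k]}$ consist of the simple ones among them. The \emph{twisting index class} $\cT_{m,\vec k}$ consists of those which have such a list with $\la_1<\dots<\la_m$. A list with twisting indices $\vec k$ is unique up to the group
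\[
G=\R\times\mathfrak S_{\vec k},
\]
where $\R$ acts by vertical translations and $\mathfrak S_{\vec k}$ is the stabilizer of $\vec k$ in the symmetric group. For $m=0$ we write $\cT_0$ for the moduli space and let $G=\R\times\Z$, with $\Z$ acting by powers of $T$. In both cases $G$ preserves $d$.

\begin{definition}
The distance between two elements of $\cT^\circ_{m,[\vec k]}$, or of $\cT_0$, with lists $z,z'$ as above is $\inf_{g\in G}d(z,gz')$. All other distances in $\cT^\circ$ are infinite.
\end{definition}

On $\cT$ this is Palmer's metric, up to the conventions discussed in Remark~\ref{rmk_conv}. Finally we need the $3m$-dimensional manifold
\[
P_{\vec k}=\big\{(\la_j,\eta_j,\phi_j)_{j=1}^m\in(\R\times(0,1)\times S^1)^m\ \big|\ \text{the pairs }(\la_j,\eta_j)\text{ are distinct}\big\}\big/\mathfrak S_{\vec k}.
\]

\subsection{Main results}

\begin{lettertheorem}\label{thm_main}
Fix any admissible measure and any linear summable sequence. Let $m\geq1$, let $\vec k\in\Z^m$, and let $r$ be the number of distinct entries of $\vec k$.
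\begin{enumerate}
\item There is a homeomorphism $\cT_{m,\vec k}\cong\TT^m\times\ell^2\times W$.
\item There is a homeomorphism $\cT^\circ_{m,[\vec k]}\cong P_{\vec k}\times\ell^2\times W$.
\item The space $\cT_{m,[\vec k]}$ is dense in $\cT^\circ_{m,[\vec k]}$, and their common completion is homeomorphic to $\TT^r\times\ell^2$.
\item There is a homeomorphism
\[
\cT_0\cong\R\times\big\{(\phi,z)\in(\R/\Z)\times\Cone(W)\ \big|\ z\neq*\text{ or }\phi\in\Q/\Z\big\},
\]
and $\cT_0$ is an ANR homotopy equivalent to $S^1$. Its completion is homeomorphic to $\Cone(S^1\times Q\times[0,1))$.
\end{enumerate}
In \textup{(1)}, \textup{(2)} and \textup{(4)} the compact systems correspond to the part $(0,1)\times\sigma$ of $W$.
\end{lettertheorem}

\begin{lettertheorem}\label{thm_toric}
For every $n\geq2$ the space $\Del(n)$, metrized by the volume of the symmetric difference, is homeomorphic to $\sigma$. In particular, the moduli space of compact toric integrable systems of dimension $2n$ is contractible.
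\end{lettertheorem}

\begin{lettertheorem}\label{thm_multi}
Let $(M,\omega_n,F_n)$ be once-pinched semitoric systems which converge, in $C^\infty$ on compact subsets of $M$, to a semitoric system which is not once-pinched. Then their classes in $\cT^\circ$ have no Cauchy subsequence.
\end{lettertheorem}

\begin{remark}
Theorem~\ref{thm_main} has the following consequences.
\begin{enumerate}
\item Each $\cT_{m,\vec k}$ is an ANR with fundamental group $\Z^m$ and no higher homotopy groups. Its path-connectedness is the result of~\cite{KPP}. The compact systems form an open dense subset homeomorphic to $\TT^m\times\ell^2\times\sigma$, whose inclusion is a homotopy equivalence.
\item The space $\cT^\circ_{m,[\vec k]}$ is connected and aspherical. Its fundamental group is $\Z^m\rtimes B_{\vec k}$, where $B_{\vec k}$ is the preimage of $\mathfrak S_{\vec k}$ in the braid group. Indeed, $P_{\vec k}$ is a torus bundle, with a section, over a configuration space of the plane.
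\item Since $\sigma$ is meager in itself, so is $\cT$. Hence \emph{no} complete metric induces its topology.
\item The homeomorphism type of the completion does not depend on $\nu$ or $(b_n)$. The completion contains all non-simple once-pinched systems, as suggested in~\cite[Section 6]{Pa}.
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk_conv}
In~\cite{Pa} polygons are not taken modulo vertical translation, nor modulo $T$ when $m=0$. The classification requires both identifications~\cite{PPT}, so we have included them. Also, the completion in~\cite{Pa} is written with a factor $[0,1]^m$. That corresponds to using the relative heights $h_j/\rho(\la_j)$ in $d$; for the heights $h_j$ themselves the completion is given by Proposition~\ref{prop_compl}.

Parts (1)--(3) of Theorem~\ref{thm_main} hold under each of these conventions. Omitting the translations adds a factor $\R$ to the coordinates below, and this factor is absorbed by $\ell^2$. For relative heights one applies the homotopies of Lemma~\ref{lem_hd} with $h=0$ and leaves the factor $[0,1]^m$ untouched.
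\end{remark}

\section{The topology}

We place the Delzant marked sets inside a $Q$-manifold of convex sets and show that they form an absorber in each of its three strata. Absorbers are an established tool for spaces of convex bodies; see~\cite{BRZ} for arbitrary polytopes and Belegradek~\cite{Be} for smooth bodies. The work here lies in respecting the arithmetic conditions at the vertices, especially for unbounded polygons.

\subsection{Convergence of marked sets}
The two lemmas of this subsection are close to results of~\cite[Sections 4 and 5]{Pa}. We prove them in the form we need.

\begin{lemma}\label{lem_conv}
For $A_n,A\in\cK$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu(A_n\ominus A)\to0$;
\item[(ii)] every point of $A$ is a limit of points $z_n\in A_n$, and every cluster point of a sequence $z_n\in A_n$ lies in $A$;
\item[(iii)] $\alpha_n\to\alpha$ and $\beta_n\to\beta$ in $[-\infty,\infty]$, and $f_{\pm,n}\to f_\pm$ pointwise on $I$.
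\end{enumerate}
In this case the $A_n$ are uniformly bounded over each bounded interval, and $\limsup\rho_n(x_n)\leq\rho(x)$ whenever $x_n\in[\alpha_n,\beta_n]$ and $x_n\to x\in\R$. For compact sets this is Hausdorff convergence.
\end{lemma}

\begin{proof}
Assume (i). If an interior point of $A$ is not in $A_n$, then half of a fixed disc around it lies in $A\setminus A_n$. So each interior point, and hence some fixed disc, lies in $A_n$ for large $n$. If a subsequence of points $z_n\in A_n$ tended to $z\notin A$, the convex hull of $z_n$ and this disc would have measure outside $A$ bounded away from zero. This gives (ii).

Assume (ii). By convexity each interior point of $A$ lies in $A_n$ for large $n$. If the $A_n$ were not uniformly bounded over some bounded interval, then segments in them would accumulate on a vertical ray in $A$, which is impossible. These two facts and (ii) give (iii) and the last assertions.

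Assume (iii). Concavity gives $\rho_n(x)\leq C(1+|x|)$ uniformly in $n$. The length of the section of $A_n\ominus A$ over $x$ tends to zero for $x\neq\alpha,\beta$. So (i) follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem_marked}
The function $d_{\mathrm P}$ is a metric on marked sets, and $(A_n,\la^n)\to(A,\la)$ if and only if $A_n\to A$ and $\la^n\to\la$ in $(-\infty,+\infty]^m$. A Cauchy sequence either converges or satisfies $\nu(A_n)\to0$.
\end{lemma}

\begin{proof}
The restriction of $(x-\la_j)_+$ to $I$ determines $\la_j\in[\alpha,\beta]$, so $d_{\mathrm P}$ separates points. The sets $t^\la_{\vec u}A$ lie in $\cK$, so the ``if'' statement follows from Lemma~\ref{lem_conv}.

Let $(A_n,\la^n)$ be Cauchy with $\nu(A_n)\not\to0$. The indicator functions of the $A_n$ converge in $L^1(\nu)$, and almost everywhere along a subsequence. The limit is the indicator function of the lower limit of that subsequence of sets. This is a convex set of finite positive measure, so its closure $A$ lies in $\cK$, and $A_n\to A$. Let $\la\in[\alpha,\beta]^m$ be a cluster point of $(\la^n)$.

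Suppose $\la_j=-\infty$, and let $\vec u$ be the $j$th unit vector. Along a subsequence the sets $t^{\la^n}_{\vec u}A_n$ leave every compact set, while their measures tend to $\nu(A)>0$. This contradicts the Cauchy property. Since concavity passes to limits, $(A,\la)$ is therefore a marked set. It is the limit of a subsequence, hence of the whole sequence. Limits are unique, so $\la$ is the only cluster point. This also proves the ``only if'' statement.
\end{proof}

In particular $(A,\la)\mapsto(A^\la,\la)$ is a topological embedding, and $\rho(\la_j)$ is continuous on interior marked sets.

\subsection{Coordinates}\label{sec_coord}
Let $\mathcal I$ be the space of nonempty open intervals, topologized by their endpoints in $[-\infty,\infty]$. The numbers $u=\frac\pi2+\arctan\alpha$ and $v=\frac\pi2-\arctan\beta$ satisfy $u,v\geq0$ and $u+v<\pi$. So $u/(u+v)$ and $(u+v)/\pi$ identify $\mathcal I$ with $\Cone([0,1])$. The apex is $I=\R$. Elsewhere the $[0,1]$-coordinate is $0$ exactly when $\alpha=-\infty$, and $1$ exactly when $\beta=+\infty$.

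Let $c_1(I)<c_2(I)$ be the points whose arctangents trisect $\arctan I$. The \emph{chord} of $A\in\cK$ is the affine function which agrees with $f_-$ at these two points. It depends continuously on $A$. Vertical translations add constants to it, and $T$ adds $x$. Hence the orbits of $G$ are closed, and the distance of Section~\ref{sec_metric} is a metric inducing the quotient topology.

Let $\cC\subset C((0,1))^2$ be the cone of pairs $\varphi_-\leq\varphi_+$ with $\varphi_-$ convex, $\varphi_+$ concave and $\varphi_-(\frac13)=\varphi_-(\frac23)=0$, with the topology of locally uniform convergence. The functional $(\varphi_+-\varphi_-)(\frac12)$ vanishes on $\cC$ only at $0$. Let $\cC_1$ be its level set at $1$.

On $\cC_1$ we have $0\leq\varphi_+-\varphi_-\leq2$, so both functions take values in $[0,2]$ at $\frac13$ and $\frac23$. By convexity and concavity they are uniformly bounded. Thus $\cC_1$ is compact, convex and infinite-dimensional. By (F3), $\cC_1\cong Q$ and $\cC\cong\Cone(Q)\cong Q\times[0,1)$.

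\begin{lemma}\label{lem_chart}
\begin{enumerate}
\item For $m\geq1$ the space of interior marked sets modulo vertical translation is homeomorphic to
\[
(\mathcal I\setminus\{\R\})\times\R\times\cC\times(0,1)^m .
\]
The first coordinate is $I$. The last $m$ are the images of the $\la_j$ under an increasing homeomorphism $I\to(0,1)$. Renumbering affects only these $m$ coordinates.
\item For $m=0$ we have $\cK/G\cong(\R/\Z)\times(0,\infty)\times\Cone([0,1]\times Q)$. The first two coordinates are the slope of the chord and $\nu(A)$, and the third projects to $I\in\Cone([0,1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I=\R$ then the positive concave function $\rho$ is constant, so $A$ is a strip. This cannot happen for an interior marked set with $m\geq 1$.

Suppose $I\neq\R$. The vectors $e_\alpha=(\sin\arctan\alpha,\cos\arctan\alpha)$ and $e_\beta$ are then linearly independent. Define $w\colon(0,1)\to(0,\infty)$ and an increasing homeomorphism $x_I\colon(0,1)\to I$ by
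\[
\big(w(s)x_I(s),\,w(s)\big)=(1-s)e_\alpha+se_\beta .
\]
For $f\colon I\to\R$ put $f^\sharp(s)=w(s)f(x_I(s))$. This is a linear bijection on functions. It and its inverse preserve order and convexity, because $f$ is convex exactly when its homogeneous extension $(p,w)\mapsto wf(p/w)$ is.

For $l\in I$ let
\[
\tau_l(x)=\frac{\min\{(x-\alpha)(\beta-l),\,(l-\alpha)(\beta-x)\}}{\beta-\alpha},
\]
understood as a limit if one endpoint is infinite. Then $\tau_l$ is positive and concave on $I$, the function $\tau_l+(x-l)_+$ is affine, and $\tau_l^\sharp$ tends to $0$ at both ends of $(0,1)$.

For an interior marked set the function $f_0=f_+-\sum_j\tau_{\la_j}$ is therefore concave. The concave function $(f_0-f_-)^\sharp$ has the same nonnegative limits at $0$ and $1$ as $\rho^\sharp$, so $f_0\geq f_-$. Conversely, if $m\geq1$, any convex $f_-$, concave $f_0\geq f_-$ and $\la\in I^m$ define an interior marked set. If $m=0$ one needs in addition that $f_0\not\equiv f_-$.

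Subtracting a common affine function from $(f_-^\sharp,f_0^\sharp)$ gives a unique element of $\cC$. The marked set is determined by $I$, the chord, this element and the numbers $x_I^{-1}(\la_j)$. These data are arbitrary, except that the element of $\cC$ is nonzero when $m=0$. Pointwise convergence of convex functions is locally uniform, so Lemmas~\ref{lem_conv} and~\ref{lem_marked} show that the correspondence is a homeomorphism. This proves (1).

For $m=0$ we may use $\nu(A)$ as the radial coordinate of $\cC\setminus\{0\}\cong Q\times(0,\infty)$. This gives (2) away from strips, and a strip is determined by its chord and its measure. It remains to show that $A_n$ tends to the corresponding strip when $I_n\to\R$, the chords converge, and $\nu(A_n)\to v>0$.

By positivity and concavity, $\rho_n/\rho_n(0)\to1$ locally uniformly. By dominated convergence $\rho_n(0)\to v/\int\varpi$. Since $f_{-,n}$ is convex and $f_{-,n}+\rho_n$ is concave, $f_{-,n}$ converges to the limit of the chords, as required.
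\end{proof}

We can now define the ambient space $N$. For $m\geq1$ let $P$ be either $P_{\vec k}$ or its open subset $P'\cong\R^{2m}\times\TT^m$ of classes of tuples with $\la_1<\dots<\la_m$. Let $N$ be the space of $G$-orbits of tuples $(A,\la,\eta,\phi)$, where $(A,\la)$ is an interior marked set and $[\la,\eta,\phi]\in P$. For $m=0$ let $N\subset\cK/G$ be the complement of the strips. By Lemma~\ref{lem_chart},
\begin{equation}\label{eq_N}
N\cong L\times[0,1]\times Q,\qquad
L=\begin{cases}P\times\R^2\times[0,1)&\text{if }m\geq1,\\ (\R/\Z)\times(0,\infty)\times(0,1)&\text{if }m=0.\end{cases}
\end{equation}
The parts $N^-$, $N^c$, $N^+$ lying over $0$, $(0,1)$, $1$ are those where $\alpha=-\infty$, where $A$ is compact, and where $\beta=+\infty$. Each is a $Q$-manifold. Let $X\subset N$ be the subset where $(A,\la)$ is Delzant, and let $X^-$, $X^c$, $X^+$ be its three parts.

Let $E\subset N$ be the set where $f_-$ is affine on some interval. It contains $X$. It is a countable union of closed sets, on each of which $f_-^\sharp$ is affine on a fixed rational interval. Adding $\ep(s^2-s)$ to $f_-^\sharp$ is a homotopy in $\ep$ which preserves $I$ and immediately leaves $E$. So $E$ meets each of $N^-$, $N^c$, $N^+$ in a countable union of compact Z-sets of that manifold.

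\subsection{Two approximation lemmas}
Both lemmas use standard arguments from the theory of absorbers.

\begin{lemma}\label{lem_crit}
Let $N$ be a $Q$-manifold, $X\subset N$ a subset, and $E\subset N$ a countable union of Z-sets. Let $K$ be compact and $C\subset K$. Suppose that $N$ is covered by open sets $O$ with the following property:
\begin{enumerate}
\item[$(*)$] for every $V\subset K$ and all maps $f\colon V\to O$ and $\ep\colon V\to(0,\infty)$ there is an injective map $g\colon V\to E$ with $d(f,g)<\ep$ and $g^{-1}(X)=V\cap C$.
\end{enumerate}
Then $X$ is strongly $(K,C)$-universal.
\end{lemma}

\begin{proof}
Let $f$ and $K_0$ be as in the definition. Cover $K$ by finitely many compact sets $K_1,\dots,K_n$, each mapped by $f$ into one of the sets $O$. By induction it suffices to change $f$ arbitrarily little, and not at all on $K_0$, so that the hypotheses on $K_0$ hold on $K_0\cup K_1$.

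By (F3) we may assume that $f$ is an embedding. Apply $(*)$ to $V=K_1\setminus K_0$ and $\ep(\xi)=\min\{\delta,\frac12d(f(\xi),f(K_0))\}$. Then $g$ and $f|_{K_0}$ combine to a continuous injection of $K_0\cup K_1$. Its image is a compact subset of $f(K_0)\cup E$, hence a Z-set. Since $N$ is an ANR, for small $\delta$ this injection extends to a map on $K$ as close to $f$ as we wish.
\end{proof}

Since $\ep$ is arbitrary, $(*)$ does not depend on the choice of a compatible metric.

\begin{lemma}\label{lem_convex}
Let $\cV$ be an infinite-dimensional convex subset of a normed space and let $D\subset\cV$ be dense and convex. For all maps $f\colon V\to\cV$ and $\ep\colon V\to(0,\infty)$ there is a map $g\colon V\to D$ with $\|f-g\|<\ep$. If $V$ is finite-dimensional, $g$ can be taken injective.
\end{lemma}

\begin{proof}
Choose a countable locally finite partition of unity $(\chi_i)$ on $V$ and open balls $U_i$ centered in $\cV$, such that $U_i$ lies within distance $\ep(\xi)$ of $f(\xi)$ whenever $\chi_i(\xi)>0$. For any $v_i\in D\cap U_i$ the map $\sum\chi_iv_i$ proves the first claim.

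If $V$ is finite-dimensional, embed it in a simplex with barycentric coordinates $e_0,\dots,e_n$. No set $D\cap U_i$ lies in a finite-dimensional subspace. So we can choose $v_{i,0},\dots,v_{i,n}\in D\cap U_i$ successively, with all the $v_{i,l}$ linearly independent. Put $g=\sum_{i,l}\chi_ie_lv_{i,l}$. Then $g(\xi)$ determines all the products $\chi_i(\xi)e_l(\xi)$. Summing over $i$ recovers $e_l(\xi)$, and hence $\xi$.
\end{proof}

\subsection{Slopes}
Reduced fractions $p/q$ and $p'/q'$ are \emph{Farey neighbors} if $|pq'-p'q|=1$. A vertex between two non-vertical edges is Delzant exactly when their slopes are Farey neighbors. A vertex on a vertical edge is Delzant exactly when the other edge has integer slope. Both conditions are unchanged when an integer is added to the slopes.

Let $a$ be a rational number with denominator $q\geq2$. Its \emph{parents} $a^-<a<a^+$ are its two neighbors among the fractions with denominator at most $q$. They are Farey neighbors of $a$ and have smaller denominators. The parent of an integer $a\neq0$ is $a-\operatorname{sgn}a$.

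A set $\Sigma\subset\Q$ is \emph{saturated} if it contains $0$ and the parents of each of its elements. Unions and negatives of saturated sets are saturated. The smallest saturated set $\Sigma(a)$ containing $a$ is finite.

\begin{lemma}\label{lem_farey}
\begin{enumerate}
\item Consecutive elements of a saturated set are Farey neighbors. A least or greatest element is an integer.
\item An element of $\Sigma(a)$ with denominator $q\geq2$ is within $1/q$ of $a$. All elements of $\Sigma(a)$ have absolute value at most $|a|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,a'$ be consecutive. If both are integers, they differ by $1$. Otherwise we may assume that $a$ has denominator $q\geq2$ and that $a'$ has denominator at most $q$. The parent of $a$ on the side of $a'$ belongs to the set and is no farther from $a$ than $a'$ is, so it equals $a'$. Finally, a non-integer has a parent on each side.

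(2) If $b$ is a non-integer parent of $a$, then $[a^-,a^+]\subset[b^-,b^+]$. Indeed, the first interval has $b$ as an endpoint, and all fractions in its interior have larger denominator than $b$. By induction $a\in[b^-,b^+]$ for every non-integer $b\in\Sigma(a)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem_straight}
Let $B\in\cK$ have $\alpha>-\infty$, and let $\la\in(\alpha,\beta)^m$. Then $B=A^\la$ for some marked set $(A,\la)$ if and only if
\[
\rho_B(\beta)\geq\sum_j(\beta-\la_j)\quad\text{when }\beta<\infty,\qquad
\lim_{x\to\infty}\rho_B(x)/x\geq m\quad\text{when }\beta=\infty .
\]
\end{lemma}

\begin{proof}
The only requirement is that the concave function $\rho_B-\La_\la$ be positive on $(\alpha,\beta)$. It is positive just to the right of $\alpha$. So it is positive throughout exactly when its value at $\beta$, or its slope at infinity, is nonnegative.
\end{proof}

\subsection{Compact polygons}
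Support functions embed the compact convex sets in a normed space, and turn Minkowski sums into sums. Let $\cV_m$ be the set of pairs $(A^\la,\la)$ coming from compact interior marked sets. The quantities $\alpha$, $\beta$ and $\rho_B(\beta)$ are Minkowski linear in $B$, so $\cV_m$ is convex by Lemma~\ref{lem_straight}.

Let $D_m\subset\cV_m$ consist of the pairs $(B,\la)$ such that $B$ is a polygon with two vertical edges, its top slopes and its bottom slopes each form a saturated set, and $\rho_B(\beta)>\sum_j(\beta-\la_j)$.

\begin{lemma}\label{lem_D}
The set $D_m$ is convex and dense in $\cV_m$, and its elements come from Delzant marked sets.
\end{lemma}

\begin{proof}
The top slopes of a Minkowski sum are the union of the top slopes of the summands, and likewise for the bottom. So $D_m$ is convex.

Given $(B,\la)\in\cV_m$, circumscribe about $B$ a nearby rational polygon with the same projection. Add a short vertical segment, which makes the inequality strict. Then add a much smaller multiple of the sum of segments $\sum_{a\in\Sigma}[0,(1,a)]$, where $\Sigma$ is a finite saturated set containing all slopes present so far. The result lies in $D_m$, which proves density.

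If $(A^\la,\la)\in D_m$, then $A$ has two vertical edges, and $\La_\la$ has integer slopes. So Lemma~\ref{lem_farey}(1) gives both conditions of Definition~\ref{def_marked}.
\end{proof}

\begin{prop}\label{prop_c}
The set $X^c$ is an $\mathfrak F$-absorber in $N^c$.
\end{prop}

\begin{proof}
Sort the pairs $(A,\la)$, with $A$ a compact rational polygon, by the edge normals of $A$ and by the order relations among the $\la_j$ and the $x$-coordinates of the vertices. There are countably many classes. Each is cut out of a finite-dimensional space by linear equations and strict inequalities, and on each the Delzant conditions hold everywhere or nowhere. So $X^c$ is a countable union of finite-dimensional compacta. These lie in $E$, so they are Z-sets.

Locally $N^c$ is an open subset of the convex set $(\cV_m/\R)\times(0,1)^m\times\R^m$, where the angles $\phi_j$ have been lifted to $\R$. Lemmas~\ref{lem_convex} and~\ref{lem_D} give $(*)$ for every pair in $\mathfrak F$, and Lemma~\ref{lem_crit} applies.
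\end{proof}

\subsection{Unbounded polygons}
Convex combinations no longer suffice, because adding an arbitrarily small multiple of an unbounded set adds its whole recession cone. We use instead a family of tails which varies continuously with its slope at infinity. As usual in this theory, a point of a compactum will be encoded by repeating each of its coordinates infinitely often.

Fix $(K,C)\in\mathfrak B$. We may assume that $K\subset[0,1]^\N$ and that $\xi_1=0$ for all $\xi\in K$. Fix a sequence $i(n)$ which takes every value in $\N=\{1,2,\dots\}$ infinitely often. For $\theta\in\R$ let $J_n(\theta)=(\theta-2^{1-n},\theta-2^{-n})$.

\begin{lemma}\label{lem_tail}
There are convex functions $\psi_{\theta,\xi}\colon[0,\infty)\to\R$, depending continuously on $(\theta,\xi)\in\R\times K$ in the locally uniform topology, with the following properties.
\begin{enumerate}
\item $\psi_{\theta,\xi}(0)=0$, and the slope of $\psi_{\theta,\xi}$ is less than $\theta$ and tends to $\theta$ at infinity.
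\item The slopes of the segments in its graph form a set $\Sigma\cap(-\infty,\theta)$ with $\Sigma$ saturated.
\item If $\xi\in C$, then $\psi_{\theta,\xi}$ is piecewise linear with finitely many pieces on each bounded interval. If $\xi\notin C$, then its graph has segments of infinitely many slopes over some bounded interval.
\item The set where its slope lies in $J_n(\theta)$ has length $1+\xi_{i(n)}+o(1)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=\bigcap_n\bigcup_lC_{n,l}$, where the $C_{n,l}$ are closed, increase with $l$, and $C_{n,1}=\varnothing$. Let $\gamma_{n,l}\colon K\to[0,1]$ be continuous with zero set $C_{n,l}$. Then $\xi\in C$ if and only if, for each $n$, only finitely many $\gamma_{n,l}(\xi)$ are nonzero.

For $n,l\geq1$ put $y=\theta-2^{-n}-2^{-n-l}$ and $q=2^{n+l+2}$, and define the probability measure
\[
\mu_{n,l}=\sum_{p\in\Z}(1-|qy-p|)_+\,\delta_{p/q}.
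\]
Its atoms lie within $1/q$ of $y$. So the supports of these measures are pairwise disjoint, and that of $\mu_{n,l}$ lies in $J_n(\theta)$. Let $\bar\mu_{n,l}$ be obtained by replacing each $\delta_a$ by the uniform probability measure on $\Sigma(a)$. Both $\mu_{n,l}$ and $\bar\mu_{n,l}$ depend continuously on $\theta$ in total variation. Set
\[
\zeta=\sum_n(1+\xi_{i(n)})\,\mu_{n,1}+\sum_{n,l}2^{-n-l}\gamma_{n,l}(\xi)\,\bar\mu_{n,l}.
\]
The second sum has mass at most $1$. Since $\gamma_{n,1}>0$, the set $\Sigma$ of atoms of $\zeta$ is a union of sets $\Sigma(a)$. It is therefore saturated, and it is bounded below by $-|\theta|-2$.

The mass $\zeta((-\infty,y])$ is finite for $y<\theta$ and tends to infinity as $y\uparrow\theta$. Define
\[
\psi_{\theta,\xi}(x)=\int_0^x\inf\{y\mid\zeta((-\infty,y])>u\}\,\mathrm du .
\]
Its graph has one segment for each atom $a<\theta$, with slope $a$ and horizontal length $\zeta(\{a\})$. This gives (1) and (2). It also gives (4), because the $J_n(\theta)$ are disjoint and the second sum is a finite measure.

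For fixed $y$, the function $\zeta((-\infty,y])$ is continuous in $(\theta,\xi)$ on $\{\theta>y\}$, since locally only finitely many terms of the first sum contribute. On $\{\theta<y\}$ it is infinite. Hence along a convergent sequence of parameters the integrands converge almost everywhere, and they are uniformly bounded. This proves continuity.

If $\xi\notin C$, then some $J_n(\theta)$ contains infinitely many atoms, which gives the second half of (3). Let $\xi\in C$ and $y<\theta$. Among the atoms $a$ of those $\mu_{n,l}$ with $\gamma_{n,l}(\xi)>0$, only finitely many are at most $(y+\theta)/2$. For the other atoms, Lemma~\ref{lem_farey}(2) shows that the elements of $\Sigma(a)\cap(-\infty,y]$ have uniformly bounded size and denominator. So $\Sigma\cap(-\infty,y]$ is finite, which gives the first half of (3).
\end{proof}

\begin{prop}\label{prop_pm}
The set $X^\pm$ is a $\mathfrak B$-absorber in $N^\pm$.
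\end{prop}

\begin{proof}
The functions $\La_\la$ and $\sum_j(\la_j-x)_+$ differ by an affine function with integer slope. So the reflection $x\mapsto-x$ preserves interior marked sets and the Delzant conditions, and it is enough to treat $N^+$.

Consider the pairs $(\Delta,\la)$ with $\Delta$ a compact rational polygon which satisfies the Delzant conditions strictly to the left of its right end. They form a $\sigma$-compact set, by the sorting in the proof of Proposition~\ref{prop_c}. A point of $N^+$ lies in $X^+$ exactly when $(A\cap\{x\leq\alpha+n\},\la)$ lies in this set for every $n$. These truncations are continuous, so $X^+$ is an $F_{\sigma\delta}$ set. Since $X^+\subset E$, it remains to verify $(*)$ for $(K,C)$.

Take $O$ so small that representatives of the $G$-orbits can be chosen continuously on it. A map $V\to O$ is then a continuous family $(B(\xi),\la(\xi),\eta(\xi),\phi(\xi))$ with $B=A^\la$. We change only $B$, in two steps. Each step is a homotopy which we slow down, so the total change is as small as required and the inequalities $\alpha<\la_j$ persist.

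\emph{Step 1.} For $x_0>\alpha$ let $B_0=B\cap\{x\leq x_0\}$. Let $\theta_-$ and $\theta_+$ be the increments of the bottom and the top of $B$ over $[x_0,x_0+1]$. By Lemma~\ref{lem_straight} and concavity, $\theta_+-\theta_-\geq m$. Put
\[
\Gamma=\{(x,y)\mid x\geq0,\ \theta_-x\leq y\leq\theta_+x\}.
\]
By convexity $B_0+\Gamma$ coincides with $B$ over $x\leq x_0$, and it satisfies the condition of Lemma~\ref{lem_straight}. Taking $x_0=\alpha+1/s$ gives a homotopy which starts at $B$. So we may assume that $B(\xi)=B_0(\xi)+\Gamma(\xi)$, with $B_0$ and $\theta_\pm$ continuous in $\xi$.

\emph{Step 2.} Apply Lemma~\ref{lem_convex} on $V\times(0,1]$ to get polygons $R(\xi,s)\in D_0$, depending continuously on $(\xi,s)$, within Hausdorff distance $s$ of $B_0(\xi)$. Put
\[
Z(\xi)=\{(x,y)\mid x\geq0,\ \psi_{\theta_-,\xi}(x)\leq y\leq-\psi_{-\theta_+,\xi}(x)\},\qquad
B(\xi,s)=R(\xi,s)+sZ(\xi).
\]
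The sets $sZ(\xi)$ decrease to $\Gamma(\xi)$ as $s\downarrow0$, and both $Z$ and $\Gamma$ are continuous in $\xi$. So Lemma~\ref{lem_conv}(ii) shows that $B(\xi,s)$ is a homotopy starting at $B(\xi)$. Its asymptotic slopes are $\theta_\pm$, so Lemma~\ref{lem_straight} still applies. Let $g(\xi)\in E$ be the point given by $B(\xi,s(\xi))$, for a sufficiently small positive map $s(\xi)$.

The bottom of $B(\xi,s)$ is obtained from that of $sZ(\xi)$ by inserting, in order of slope, the finitely many bottom edges of $R(\xi,s)$ with slope less than $\theta_-$. So its slopes are the part below $\theta_-$ of a saturated set. The analogous statement holds for the top, and $B(\xi,s)$ has a vertical edge at its left end. If $\xi\in C$, then Lemmas~\ref{lem_tail}(3) and~\ref{lem_farey}(1) show that $g(\xi)\in X^+$. If $\xi\notin C$, then the set is not a polygon, so $g(\xi)\notin X^+$.

Finally, $g(\xi)$ determines the horizontal length of the part of the bottom with slope in $J_n(\theta_-)$, since this length is invariant under $G$. By Lemma~\ref{lem_tail}(4) it equals $s(\xi)(1+\xi_{i(n)})+o(1)$. Letting $n\to\infty$ with $i(n)=1$ recovers $s(\xi)$. The other values of $i(n)$ then recover $\xi$. So $g$ is injective, and $(*)$ holds.
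\end{proof}

\subsection{Assembling the strata}

\begin{prop}\label{prop_W}
Under \eqref{eq_N}, the set $X$ is carried onto $L\times W$ by a homeomorphism of $N$ which is close to the identity with respect to any given open cover.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_pm} and (F4), a small homeomorphism of the Z-set $N^-\cup N^+$ carries $X^-\cup X^+$ onto $L\times\{0,1\}\times\Omega$. By (F3) it extends to a small homeomorphism $h_1$ of $N$, which necessarily preserves $N^c$.

By Proposition~\ref{prop_c}, $h_1(X^c)$ is an $\mathfrak F$-absorber in $N^c$. By (F4), a small homeomorphism $h_2$ of $N^c$ carries it onto $L\times(0,1)\times\sigma$. We may require $h_2$ to move each point by less than half its distance to $N^-\cup N^+$. Then $h_2$ extends by the identity to a homeomorphism of $N$, and $h_2h_1$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, parts \textup{(1)}, \textup{(2)} and \textup{(4)}]
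Let $m\geq1$. Put $\eta_j=h_j/\rho(\la_j)$, and write $S_j=(\phi_j,w_j)\in S^1\times\C^\N\cong\cS$. The complex numbers $z_j=\la_j+\mathrm i\eta_j$ are distinct. So, by the Vandermonde determinant, we may replace $(w_1,\dots,w_m)$ by the coordinates
\[
\Big(\sum_jz_j^l\,w_j\Big)_{l=0}^{m-1}\in(\C^\N)^m\cong\ell^2 .
\]
These are invariant under $G$. Hence $\cT_{m,\vec k}$ (for $P=P'$) and $\cT^\circ_{m,[\vec k]}$ (for $P=P_{\vec k}$) are homeomorphic to $X\times\ell^2\cong L\times\ell^2\times W$. By (F2), $L\times\ell^2$ is homeomorphic to $\TT^m\times\ell^2$ in the first case and to $P_{\vec k}\times\ell^2$ in the second.

Let $m=0$. Choose the homeomorphism of Proposition~\ref{prop_W} to move each point by less than half its distance to the set of strips. It then extends by the identity to $\cK/G$. A strip is Delzant exactly when its slope is rational, so Lemma~\ref{lem_chart}(2) gives the stated model of $\cT_0$. The set $W\times(0,1)$ is homotopy dense in $\Cone([0,1]\times Q)\cong Q\times[0,1)$, because the apex is a Z-set. By (F1), $\cT_0$ is an ANR homotopy equivalent to $S^1$.

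By Lemma~\ref{lem_marked}, the completion of $\cT_0$ is $\cK/G$ with one point added, at distance $\nu(A)$ from the class of $A$. By Lemma~\ref{lem_chart}(2) this space is $\Cone(S^1\times Q\times[0,1))$.
\end{proof}

\subsection{The moduli space of toric systems}
Common unimodular refinements and Minkowski sums are the tools with which Pelayo-Santos~\cite{PS} construct paths in $\Del(n)$. We observe that a single cofinal chain of refinements yields a dense \emph{convex} set of Delzant polytopes.

\begin{proof}[Proof of Theorem~\ref{thm_toric}]
Let $\cV$ be the space of convex bodies in $\R^n$ with the Hausdorff metric, viewed as a convex set of support functions. It induces the given topology on $\Del(n)$~\cite{PS}, and it is homeomorphic to $\R^{n(n+3)/2}\times Q$~\cite{AJ}.

The polytopes with a given normal fan form a relatively open convex cone in a finite-dimensional space. There are countably many rational fans, so $\Del(n)$ is a countable union of finite-dimensional compacta. These are Z-sets, because adding a ball of radius $s$ is a homotopy which immediately leaves the set of polytopes.

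By projective toric resolution, the normal fan of any full-dimensional rational polytope is refined by the normal fan of a Delzant polytope~\cite[Theorem 11.1.9]{CLS}, \cite{PS}. Enumerate the full-dimensional polytopes with rational vertices as $R_1,R_2,\dots$. Let $\Delta_0$ be a cube, and choose inductively a Delzant polytope $\Delta_i$ whose normal fan refines that of $\Delta_{i-1}+R_i$. Let $D\subset\Del(n)$ be the set of polytopes which have the same normal fan as some $\Delta_i$.

The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands. Since our fans form a chain, $D$ is convex. It contains $R_i+s\Delta_i$ for all $s>0$, so it is dense in $\cV$. Lemmas~\ref{lem_convex} and~\ref{lem_crit}, with $E=X=\Del(n)$, show that $\Del(n)$ is an $\mathfrak F$-absorber in $\cV$. By (F4), $\Del(n)\cong\R^{n(n+3)/2}\times\sigma\cong\sigma$.
\end{proof}

\section{The completion}

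Fix $m\geq1$ and $\vec k$. In the completion the polygon may collapse, and the marked points may collide, reach the boundary, or escape to infinity. We first list the points of the completion. Then we deform it into a subset described by Lemma~\ref{lem_chart}.

\subsection{The points of the completion}\label{sec_points}
Let $Y$ be the set of triples $(A,\la,h)$, where $(A,\la)$ is a marked set, $h\in[0,\infty)^m$, and $h_j\leq\rho(\la_j)$ whenever $\la_j<\infty$. Let $Y^0=\{\varnothing\}\times[0,\infty)^m$, and extend $d_{\mathrm P}$ by $d_{\mathrm P}((A,\la),\varnothing)=2^m\nu(A)$. Let $Y^c\subset Y$ be the subset where $A$ is compact, $(A,\la)$ is interior, and $h_j<\rho(\la_j)$ for all $j$. Put
\[
\widehat\cT=\big((Y\cup Y^0)\times\cS^m\big)/G,\qquad U=(Y^c\times\cS^m)/G .
\]

The space $(Y\cup Y^0)\times\cS^m$ is complete for $d$. This follows from Lemma~\ref{lem_marked}, since the inequalities $h_j\leq\rho(\la_j)$ pass to limits by Lemma~\ref{lem_conv}. The group $G$ acts by isometries with closed orbits. So $\widehat\cT$ is a complete metric space, and it contains $\cT^\circ_{m,[\vec k]}$ isometrically.

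\subsection{A homotopy dense subset}

\begin{lemma}\label{lem_hd}
The set $U$ is homotopy dense in $\widehat\cT$.
\end{lemma}

\begin{proof}
We construct two homotopies. Both fix the Taylor series, commute with renumbering, and are well defined modulo vertical translation, so they descend to the quotient by $G$. The first pushes $Y$ into $Y^c$. Since $Y$ is open in $Y\cup Y^0$, slowing it down shows that the part of $\widehat\cT$ coming from $Y^c\cup Y^0$ is homotopy dense. The second pushes $Y^c\cup Y^0$ into $Y^c$. The lemma then follows by transitivity.

\emph{Step 1.} Let $(A,\la,h)\in Y$, $s\in(0,1]$ and $c=c_1(I)$. Put
\[
\alpha_s=\max\{\alpha,c-s^{-1}\},\qquad\beta_s=\min\{\beta,c+s^{-3}\}.
\]
Let $\la_j'$ be the point of $[\alpha_s,\beta_s]$ nearest to $\la_j$, and let $\la_j^s=\la_j'+s^4(c-\la_j')$. Then $\la_j^s\in(\alpha_s,\beta_s)$ and $|\la_j^s-\la_j'|\leq s$. Let $A_s$ be the set over $[\alpha_s,\beta_s]$ with bottom $f_-$ and top
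\[
f_++\La_{\la'}-\La_{\la^s}+ms+s^2(x-\alpha_s).
\]
On this interval $\La_{\la'}-\La_\la$ is constant, and the height $\rho_s$ of $A_s$ satisfies $\rho_s\geq\rho+s^2(x-\alpha_s)$. So $(A_s,\la^s)$ is a compact interior marked set. With
\[
h_j^s=(1-s)\min\{h_j,\rho_s(\la_j^s)\}
\]
we get a point of $Y^c$, which depends continuously on $(A,\la,h)$ and $s>0$.

To check continuity at $s=0$, let $(A,\la,h)$ run through a convergent sequence in $Y$ while $s\to0$. By Lemmas~\ref{lem_conv} and~\ref{lem_marked}, $(A_s,\la^s)$ has the same limit as $(A,\la)$. Along the sequence $c$ is bounded and $\la_j$ is bounded below, so eventually each term falls into one of two cases.
\begin{itemize}
\item If $\la_j'=\la_j$, then concavity gives $\rho_s(\la_j^s)\geq(1-s^4)\rho(\la_j)\geq(1-s^4)h_j$.
\item If $\la_j'=c+s^{-3}$, then $\rho_s(\la_j^s)\geq(1-s^4)/s$, which tends to infinity.
\end{itemize}
In both cases $h_j^s-h_j\to0$.

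\emph{Step 2.} For $z=(A,\la,h)\in Y^c$ and $\kappa\in(0,1]$, define $\sq_\kappa z$ by applying $x\mapsto c+\kappa(x-c)$ to $A$ and $\la$ and keeping $h$. Here $c$ is the midpoint of $I$. This preserves the numbers $\rho(\la_j)$ and multiplies every jump in slope by $1/\kappa\geq1$, so $\sq_\kappa z\in Y^c$.

If $x$ lies between $c$ and $x'\in I$, then $\rho(x')\leq2\rho(x)$ by concavity. Therefore
\begin{equation}\label{eq_sq}
\nu(\sq_\kappa A)\leq2\nu(A).
\end{equation}
Also $\sq_\kappa\sq_{\kappa'}=\sq_{\kappa\kappa'}$, and $\nu(\sq_\kappa A)\to0$ as $\kappa\to0$. So locally in $(A,s)$, with $s>0$, there is a $\kappa_0$ such that $\nu(\sq_\kappa A)\leq s$ for all $\kappa\leq\kappa_0$. A partition of unity gives a map $\kappa(z,s)\in(0,1]$, depending only on $s$ and the translation class of $A$, with $\nu(\sq_{\kappa(z,s)}A)\leq s$.

For fixed $h$, the set $Y^c$ is convex in the coordinates $(B,\la)=(A^\la,\la)$. Indeed, $\cV_m$ is convex, and $\rho(\la_j)=\rho_B(\la_j)-\La_\la(\la_j)$ is a concave function of $(B,\la)$. This convex set contains the point $z_h$ given by
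\[
B=[-1,1]\times\Big[0,\,m+1+\sum_jh_j\Big],\qquad\la=0 .
\]

Given $z\in Y^c$ and $s\in(0,1]$, let $a$ be the point of $[0,2]$ nearest to $4-2\nu(A)/s$. Define
\[
H(z,s)=\begin{cases}
\sq_{1-a+a\kappa(z,s)}z&\text{if }a\leq1,\\
\sq_{\kappa(z',s)}z',\quad\text{where }z'=(2-a)z+(a-1)z_h,&\text{if }a\geq1.
\end{cases}
\]
When $\nu(A)\leq s$ we have $a=2$, so $H(z,s)$ depends only on $h$ and $s$. Thus $H$ extends continuously to $Y^0\times(0,1]$, with values in $Y^c$.

When $\nu(A)\geq2s$ we have $H(z,s)=z$. Otherwise \eqref{eq_sq} shows that the set in $H(z,s)$ has measure at most $4s$. Since $h$ is unchanged, $H(\cdot,s)$ moves every point by at most $6\cdot2^ms$. So $H$ extends continuously by the identity at $s=0$.
\end{proof}

\begin{prop}\label{prop_compl}
The space $\widehat\cT$ is the completion of both $\cT_{m,[\vec k]}$ and $\cT^\circ_{m,[\vec k]}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_hd}, $U$ is dense in $\widehat\cT$. By Lemma~\ref{lem_D}, the points of $U$ with $(A^\la,\la)\in D_m$ are dense in $U$. Membership in $D_m$ survives small changes of $\la$ with $A^\la$ fixed. So we may also make the $\la_j$ distinct and the $h_j$ positive, which gives a simple system.
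\end{proof}

\subsection{The completion is a Hilbert manifold}

\begin{proof}[Proof of Theorem~\ref{thm_main}, part \textup{(3)}]
Let $m_1,\dots,m_r$ be the multiplicities of the entries of $\vec k$. By Lemma~\ref{lem_chart}(1), using the relative heights $h_j/\rho(\la_j)$ as coordinates,
\[
U\cong\R^3\times\cC\times\prod_{i=1}^r\mathrm{SP}^{m_i}\big((0,1)\times[0,1)\times S^1\times\R^\N\big).
\]
Symmetric powers preserve homotopy equivalences. So by (F5), $U$ is an ANR homotopy equivalent to $\TT^r$. By Lemma~\ref{lem_hd} and (F1), the same is true of $\widehat\cT$. Since $\widehat\cT$ is complete, (F2) gives $\widehat\cT\times\ell^2\cong\TT^r\times\ell^2$.

Write $S_j=(\phi_j,w_j)\in S^1\times\R^\N$. The average of the $w_j$ is invariant under $G$. Subtracting it from each $w_j$ gives $\widehat\cT\cong\widehat\cT'\times\R^\N$, where $\widehat\cT'$ is the subset on which the average vanishes. Hence $\widehat\cT\cong\widehat\cT\times\ell^2\cong\TT^r\times\ell^2$. Together with Proposition~\ref{prop_compl}, this completes the proof of Theorem~\ref{thm_main}.
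\end{proof}

\subsection{Multi-pinched fibers}
We recall the coefficient $s_{1,0}$ from \VN~\cite{VN}. Let $p$ be the focus-focus point of a once-pinched fiber. In Eliasson coordinates $(z,\zeta)\in\C^2$ at $p$, the fibers are the level sets of $q_1+\mathrm iq_2=\bar z\zeta$. The function $q_2$ generates the circle action, and $q_1$ has flow $(e^tz,e^{-t}\zeta)$. Let $\tau(c)$ be the time which the flow of $q_1$, extended along the fiber $\bar z\zeta=c$, needs to return to its initial circle orbit. Then $s_{1,0}=\lim_{c\to0}(\tau(c)+\ln|c|)$.

Let $\pm\kappa$, with $\kappa>0$, be the real parts of the eigenvalues of the linearization of $X_H$ at $p$. On the singular fiber $X_H$ is $\kappa X_{q_1}$ plus a multiple of $X_J$. Let $\gamma$ be a nonconstant orbit of $X_H$ on this fiber. For $\pm t$ large we have $|\gamma(t)|=a_\pm e^{-\kappa|t|}$ with constants $a_\pm>0$. So the passage from $|z|=\ep$ to $|\zeta|=\ep$ along $\gamma$ takes $q_1$-time $\ln(a_-a_+/\ep^2)$. On a nearby fiber the passage from $|\zeta|=\ep$ back to $|z|=\ep$ takes time $\ln(\ep^2/|c|)$. Hence
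\begin{equation}\label{eq_s10}
s_{1,0}=\ln(a_-a_+),\qquad a_\pm=\lim_{t\to\pm\infty}e^{\kappa|t|}|\gamma(t)| .
\end{equation}

Call a frame of $T_pM$ \emph{adapted} if it consists of an unstable vector, its quarter turn under the circle action, and the $\omega$-dual basis of the stable plane. Eliasson coordinates give such a frame. Passing to another one rescales the norms on the two planes by reciprocal factors. So \eqref{eq_s10} holds in any smooth chart centered at $p$ whose frame at $p$ is adapted.

\begin{proof}[Proof of Theorem~\ref{thm_multi}]
A Cauchy subsequence would converge in one of the spaces $\widehat\cT$, so the coefficients $s_{1,0}$ of its focus-focus points would be bounded. We show that one of them tends to infinity.

Let $p$ be a focus-focus point on a multi-pinched fiber of the limit system $(J,H)$. It is a hyperbolic zero of $X_H$, so for large $n$ there are hyperbolic zeros $p_n\to p$ of $X_{H_n}$. Being isolated, $p_n$ is fixed by the flow of $J_n$. It is therefore a focus-focus point, and $\kappa_n\to\kappa$. The stable and unstable planes and the linearized circle actions converge. So we can choose charts centered at $p_n$, with adapted frames, which converge smoothly to such a chart at $p$.

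Write $\varrho=|(z,\zeta)|$. There are $\varrho_0$ and $C$, independent of $n$ and valid also for the limit system, such that on the ball $\varrho\leq\varrho_0$
\[
|\dot\varrho|\leq\kappa_n\varrho+C\varrho^2,\qquad\frac{\mathrm d}{\mathrm dt}\big(|z|^2-|\zeta|^2\big)\geq\kappa_n\varrho^2 .
\]
By the second inequality, a half-orbit which stays in the ball converges to its center, and no homoclinic orbit lies entirely in the ball.

Let $\gamma_n$ be an orbit homoclinic to $p_n$, which is on the sphere $\varrho=\varrho_0$ first at time $0$ and last at time $t_n$. The first inequality says that $\ln\big(\varrho/(\kappa_n+C\varrho)\big)$ changes at rate at most $\kappa_n$. Hence $a_-\geq\delta$ and $a_+\geq\delta e^{\kappa_nt_n}$ for some $\delta>0$ independent of $n$. By \eqref{eq_s10},
\[
s_{1,0}(p_n)\geq\kappa_nt_n+2\ln\delta .
\]

If $(t_n)$ had a bounded subsequence, then a further subsequence of $(\gamma_n)$ would converge to a nonconstant orbit of $X_H$ which stays in the ball for all large $|t|$. This orbit would be homoclinic to $p$. But a multi-pinched fiber is a closed chain of at least two spheres, and each nonconstant orbit on it joins two different focus-focus points~\cite{Zu,PPT}. So $t_n\to\infty$, and $s_{1,0}(p_n)\to\infty$.
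\end{proof}

\section{Further questions}

Theorem~\ref{thm_multi} shows that no extension of the metric studied here can make smooth degenerations to multi-pinched fibers convergent. It does not rule out a different metric with that property. Such a metric would have to renormalize the Taylor series of two focus-focus values as they approach each other, and to recover the transition series of~\cite{PPT} in the limit. We do not construct one.

Two other changes to the topology seem worth studying. Following~\cite{PPT,AHP}, one could regard $s_{0,1}+2\pi k_j$ as a single real number, so that paths may pass between twisting index classes. As proposed in~\cite{KPP}, one could also allow $m$ to vary. Proposition~\ref{prop_W} does not involve the twisting indices except through $\mathfrak S_{\vec k}$, so its proof may be useful for the first problem.

Finally, Theorem~\ref{thm_toric} concerns toric systems up to isomorphisms which preserve the momentum map. The quotient of $\Del(n)$ by integral affine maps is path-connected~\cite{PS}, and it would be interesting to know its homotopy type.

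\end{document}
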